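\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\eqdef}{\stackrel{\text{\tiny def}}{=}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\perm}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Transitive sets in majority tournaments\\ and lexicographic permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The majority of a few linear orders is always transitive on some large set. We study how the size of that set depends on the number of orders.

We construct $2k-1$ orders on $n$ elements whose majority has no transitive set larger than $n^{O(k^{-2/3})}$. The previous exponent, due to Milans, Schreiber and West, was $O(\log\log k/\log k)$. Together with a lower bound of Shapira and Yuster, this shows that the true exponent decays polynomially in $k$. If defeats by at most $k^{2/3}$ votes are disregarded, our exponent is optimal up to a factor of $O(\log k)$. We also solve one bipartite problem of Shapira and Yuster, and show that the answer to another is exponential in $k$.

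For exactly transitive sets, the power of $k$ is only shown to lie between $2/3$ and $1$.
\end{abstract}

\section{Introduction}

We first recall a theorem of Bukh and Zhou \cite{bz}: among any $2k-1$ permutations of $n$ letters, some $k$ have a common subsequence of length $n^{1/\binom{2k-1}{k}}$, and the exponent is sharp. On such a subsequence one fixed majority of the permutations agrees about every pair of letters. If the majority is allowed to change from pair to pair, we arrive at the problem of Milans, Schreiber and West \cite{msw} that is the subject of this paper.

Fix $2k-1$ linear orders on a set of $n$ \emph{vertices}. The \emph{margin} $M(u,v)$ is the number of orders in which $u$ precedes $v$, minus the number in which $v$ precedes $u$. Drawing an arc from $u$ to $v$ whenever $M(u,v)>0$ gives a \emph{$k$-majority tournament}. For example, the orders \textsf{abc}, \textsf{bca}, \textsf{cab} give a directed triangle. A set of vertices is \emph{transitive} if it spans no directed cycle. Let $f_k(n)$ be the largest $m$ such that every $k$-majority tournament on $n$ vertices has a transitive set of size $m$.

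Milans, Schreiber and West proved that $f_k(n)$ grows polynomially in $n$. The problem is to find how the exponent depends on $k$. In the best known estimate, the lower bound is from \cite{msw} and the rest is from \cite{sy}. Logarithms are natural unless a base is shown.

\begin{theorem}[Shapira--Yuster \cite{sy}, Theorem 1.1]\label{thm:sy}
There is a number $c_k$ such that $f_k(n)=n^{1/c_k+o(1)}$ as $n\to\infty$, and
\[
 \bigl(1+o(1)\bigr)\frac{\log k}{\log\log k}\leq c_k\leq 2k-\tfrac12\log_2 k.
\]
\end{theorem}

The two bounds are exponentially far apart. We show that $c_k=k^{\Theta(1)}$. Our construction excludes even those sets that are only nearly transitive. Call a sequence of distinct vertices $v_1,\dotsc,v_m$ an \emph{$s$-chain} if $M(v_a,v_b)\geq -s$ for all $a<b$. Let $f_k(n,s)$ be the largest $m$ such that any $2k-1$ orders on $n$ vertices have an $s$-chain of length $m$. Margins are odd, so $f_k(n)=f_k(n,0)$.

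\begin{theorem}\label{thm:main}(Proved in Section~\ref{sec:main})
There is an absolute constant $C$ such that, for every $k$ and all sufficiently large $n$,
\[
 f_k(n)\leq f_k(n,k^{2/3})\leq n^{Ck^{-2/3}}.
\]
In particular, $c_k\geq k^{2/3}/C$.
\end{theorem}

For $k^{2/3}$-chains the power $2/3$ is the correct one.

\begin{theorem}\label{thm:lower}(Proved in Section~\ref{sec:lower})
There is an absolute constant $c>0$ such that, for every $k\geq2$ and all sufficiently large $n$,
\[
 f_k(n,k^{2/3})\geq n^{ck^{-2/3}/\log k}.
\]
\end{theorem}

We have not proved the same lower bound for $f_k(n)$. So the order of $c_k$ is determined only to lie between $k^{2/3}$ and $k$.

The next section describes a device that resembles one in \cite{bz}, and applies it to some related problems from \cite{sy}.

\section{Lexicographic permutations}\label{sec:lex}

Building on work of Beame, Blais and Huynh-Ngoc \cite{bbh}, Bukh and Zhou make permutations disagree as follows. They sort the letters into bins by the value of a function modulo a prime, and arrange that inside a common bin two permutations run in opposite directions, apart from one wrap-around. A similar disagreement makes votes cancel. Cancelling pairs of orders go back to McGarvey \cite{mcgarvey}, who used one pair for each arc. With bins, one pair controls many arcs.

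We use the notation of \cite{bz}. If $v\mapsto(\varphi(v),\psi(v))\in\Z^2$ is injective, then $\perm{\varphi\ \ \psi}$ is the order that compares vertices by $\varphi$, and breaks ties by $\psi$. The level sets of $\varphi$ are the \emph{bins}. Changing one sign cancels the votes either inside the bins or between them:
\begin{enumerate}
\item[(A)] The orders $\perm{\varphi\ \ \psi}$ and $\perm{\varphi\ \ {-}\psi}$ together contribute $2\sgn\bigl(\varphi(v)-\varphi(u)\bigr)$ to $M(u,v)$.
\item[(B)] The orders $\perm{\varphi\ \ \psi}$ and $\perm{{-}\varphi\ \ \psi}$ together contribute $2\sgn\bigl(\psi(v)-\psi(u)\bigr)$ to $M(u,v)$ if $u$ and $v$ share a bin, and $0$ otherwise.
\end{enumerate}

\paragraph{Pairs of sets.}
Shapira and Yuster derive their bound on $c_k$ from a bipartite problem. Let $d_k(n)$ be the largest $t$ such that, for any $2k-1$ orders on $n$ vertices, there are disjoint $t$-element sets $A,B$ and $k$ of the orders in each of which all of $A$ precedes all of $B$. Define $b_k(n)$ in the same way, but require only that $M(u,v)>0$ for all $u\in A$ and $v\in B$. It is shown in \cite[Section~2]{sy} that
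\[
 b_k(n)\geq d_k(n)\geq\Bigl\lfloor n\big/\tbinom{2k}{k}\Bigr\rfloor,\qquad
 d_k(n)\leq\bigl(e+o(1)\bigr)n/2^k,\qquad b_k(n)=O(n/k).
\]
For $d_k(n)$ the lower bound turns out to be the truth.

\begin{theorem}\label{thm:d}
For all $k$ and $n$ we have $d_k(n)\leq\bigl\lceil n/\binom{2k}{k}\bigr\rceil$.
\end{theorem}
\begin{proof}
There are $\binom{2k}{k}$ vectors in $\{0,1\}^{2k-1}$ with $k-1$ or $k$ ones. Label each $v\in[n]\eqdef\{1,\dotsc,n\}$ by such a vector $x(v)$, using the labels as evenly as possible. Put
\[
 \pi_i\eqdef\perm{x_i(v)\quad(-1)^{x_i(v)}v},\qquad i\in[2k-1].
\]
In $\pi_i$ a vertex $v$ precedes all larger vertices if $x_i(v)=0$, and follows all larger vertices if $x_i(v)=1$. (In voting theory such orders are called single-peaked.)

Suppose that $A$ precedes $B$ in $\pi_i$ for all $i$ in a $k$-element set $I$. If $\max A<\max B$, then $x_i(v)=0$ for all $v\in A$ and $i\in I$. Only one label vanishes on $I$, so all vertices of $A$ have the same label. If $\max A>\max B$, then $x_i(v)=1$ for all $v\in B$ and $i\in I$, so all vertices of $B$ have the same label.
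\end{proof}

Rule (B) shows that $n/b_k(n)$ is exponential in $k$ as well.

\begin{theorem}\label{thm:b}(Proved in Section~\ref{sec:constr})
For every fixed $k$ we have $b_k(n)\leq\bigl(e+o(1)\bigr)n/2^k$.
\end{theorem}

\paragraph{Random orders.}
One might hope to prove Theorem~\ref{thm:main} by taking the orders independently and uniformly at random. Let $X(n,k)$ be the size of the largest transitive set in the resulting tournament. Shapira and Yuster \cite[Section~1.2]{sy} conjectured that $\E X(n,k)\leq n^{O(1/k)}$. Bins defined by evaluating polynomials, as in \cite{bz}, show that this is false, and that random orders are not extremal when $k$ is large.

\begin{theorem}\label{thm:random}(Proved in Section~\ref{sec:constr})
For every $k$ and all sufficiently large $n$ we have $\E X(n,k)\geq n^{1/(4\sqrt k)}$.
\end{theorem}

\section{Anticoncentration and proof of Theorem~\ref{thm:main}}\label{sec:main}

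By enlarging $C$ we may assume that $k$ is large. Put
\[
 d\eqdef\lfloor(k-1)/3\rfloor,\qquad h\eqdef d^{1/3},\qquad \omega\eqdef e^{2\pi\sqrt{-1}/3},\qquad \Omega\eqdef\{1,\omega,\omega^2\}^d.
\]
Let $\mu$ be the uniform probability measure on $\Omega$. For $x,y\in\Omega$ define
\[
 S(x,y)\eqdef\sum_{i=1}^d\im(\bar x_iy_i).
\]
Call the ordered pair $(x,y)$ a \emph{clash} if $S(x,y)<-h^2$.

We first realize $S$ as a margin. We then show that a long sequence of large subsets of $\Omega$ contains two sets with many clashes between them. From this we deduce that a sparse random sample of $\Omega$ has no long clash-free sequence.

\begin{lemma}\label{lem:realize}
For any $x^1,\dotsc,x^n\in\Omega$ there are $2k-1$ orders on $[n]$ such that $M(u,v)<-k^{2/3}$ whenever $(x^u,x^v)$ is a clash.
\end{lemma}
\begin{proof}
Write $x^v_i=\omega^{e_i(v)}$. For $i\in[d]$ and $j\in\{0,1,2\}$ let $\varphi_{ij}(v)\in\{0,1,2\}$ be the residue of $e_i(v)+j$ modulo $3$. Take the $6d$ orders
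\[
 \perm{\varphi_{ij}(v)\quad v}\qquad\text{and}\qquad\perm{\varphi_{ij}(v)\quad{-}v},
\]
and the usual order on $[n]$. Add pairs of mutually reverse orders until there are $2k-1$ in all.

The sum $\sum_j\sgn\bigl(\varphi_{ij}(v)-\varphi_{ij}(u)\bigr)$ equals $0$, $1$ or $-1$ according as $e_i(v)-e_i(u)$ is $0$, $1$ or $2$ modulo $3$. So it equals $\frac{2}{\sqrt3}\im(\bar x^u_ix^v_i)$, and rule (A) gives
\[
 M(u,v)=\tfrac{4}{\sqrt3}S(x^u,x^v)+\sgn(v-u).
\]
For a clash this is less than $1-\frac4{\sqrt3}d^{2/3}$. The lemma follows since $k\leq3d+3$, $4/\sqrt3>3^{2/3}$, and $d$ is large.
\end{proof}

The next lemma says that passing to large subsets of $\Omega$ cannot remove the Gaussian lower tail of $S$. It is in the spirit of the correlation inequality that Chakrabarti and Regev \cite{cr} proved for the gap Hamming problem.

\begin{lemma}\label{lem:tail}
Let $A,B\subset\Omega$ satisfy $\mu(A),\mu(B)\geq e^{-d/56}$. Let $x\in A$ and $y\in B$ be independent and uniform. If $\E S(x,y)\leq h^2$, then $(x,y)$ is a clash with probability at least $\varepsilon\eqdef e^{-150h}$.
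\end{lemma}
\begin{proof}
We correlate $x$ and $y$ slightly, one coordinate at a time, so as to lower the mean of $S$. Write $x_{<i}=(x_1,\dotsc,x_{i-1})$, and put
\[
 \alpha_i\eqdef\E[x_i\mid x_{<i}],\quad \beta_i\eqdef\E[y_i\mid y_{<i}],\quad
 \xi_i\eqdef x_i-\alpha_i,\quad \eta_i\eqdef y_i-\beta_i,\quad D_i\eqdef\im(\bar\xi_i\eta_i).
\]
Let $p_i$ be the conditional law of $x_i$ given $x_{<i}$, and $H(p_i)$ its entropy. Since $1+\omega+\omega^2=0$, the number $\abs{\alpha_i}$ is at most the $\ell_1$-distance from $p_i$ to the uniform law. By Pinsker's inequality $\abs{\alpha_i}^2\leq2\bigl(\log3-H(p_i)\bigr)$. The chain rule for entropy then gives $\sum_i\E\abs{\alpha_i}^2\leq2\log\bigl(1/\mu(A)\bigr)$. The same applies to $y$, and so
\begin{equation}\label{eq:bias}
 \sum_{i=1}^d\E\bigl(\abs{\alpha_i}^2+\abs{\beta_i}^2\bigr)\leq d/14.
\end{equation}

Let $\F_j$ be the $\sigma$-algebra generated by the first $j$ coordinates of $x$ and of $y$. Given $\F_{j-1}$, the variables $x_j$ and $y_j$ are independent, and averaging $D_j$ over either one of them gives zero. Moreover, $\xi_j$ has conditional moments $\E\abs{\xi_j}^2=1-\abs{\alpha_j}^2$ and $\E\xi_j^2=\bar\alpha_j-\alpha_j^2$, the latter because $x_j^2=\bar x_j$. Similar formulas hold for $\eta_j$. Put $V_j\eqdef\E[D_j^2\mid\F_{j-1}]$. Then $V_j\leq1$, and the identity $2(\im z)^2=\abs z^2-\re z^2$ yields
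\begin{equation}\label{eq:var}
 2V_j\geq\bigl(1-\abs{\alpha_j}^2\bigr)\bigl(1-\abs{\beta_j}^2\bigr)-4\abs{\alpha_j}\abs{\beta_j}
 \geq1-3\bigl(\abs{\alpha_j}^2+\abs{\beta_j}^2\bigr).
\end{equation}

Let $\lambda\eqdef12/h$ and $W\eqdef\prod_j(1-\lambda D_j)$. As $\abs{D_j}\leq4$ and $h$ is large, the factors are positive. The partial products form a martingale, and
\[
 \E W=1,\qquad \E W^2\leq(1+\lambda^2)^d\leq e^{144h}.
\]
Write $\Pr'$ and $\E'$ for probability and expectation under the measure with density $W$. Under that measure, the conditional law of $(x_j,y_j)$ given $\F_{j-1}$ is the original one multiplied by $1-\lambda D_j$. Its two marginals are unchanged. In particular, $\E'$ agrees with $\E$ on functions of $x$ alone, and on functions of $y$ alone.

For $j\leq i$ put $\xi_{ij}\eqdef\E[x_i\mid x_{\leq j}]-\E[x_i\mid x_{<j}]$, and define $\eta_{ij}$ from $y$ in the same way. Thus $x_i=\E x_i+\sum_{j\leq i}\xi_{ij}$ and $\xi_{ii}=\xi_i$. Since the conditional marginals are unchanged, $\xi_{ij}$ and $\eta_{ij}$ are martingale differences in $j$ under the new measure too. Hence
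\[
 \E'[\bar x_iy_i]-\E[\bar x_iy_i]=\sum_{j\leq i}\E'[\bar\xi_{ij}\eta_{ij}]
 =-\lambda\sum_{j\leq i}\E'\Bigl[\E\bigl[\bar\xi_{ij}\eta_{ij}D_j\mid\F_{j-1}\bigr]\Bigr].
\]
In the last sum, the term with $j=i$ has imaginary part $\E'V_i$. For the other terms we use $\abs{\bar\xi_{ij}\eta_{ij}D_j}\leq2\abs{\xi_{ij}}^2+2\abs{\eta_{ij}}^2$. The conditional expectation of this bound is a function of $x$ plus a function of $y$. So the terms with $j<i$ have total modulus at most
\[
 2\sum_{j<i}\E\bigl(\abs{\xi_{ij}}^2+\abs{\eta_{ij}}^2\bigr)\leq2\E\bigl(\abs{\alpha_i}^2+\abs{\beta_i}^2\bigr),
\]
where we used that $\sum_{j<i}\E\abs{\xi_{ij}}^2$ is the variance of $\alpha_i$. Take imaginary parts, sum over $i$, and apply \eqref{eq:var} and \eqref{eq:bias}:
\[
 \E'S\leq\E S-\frac{\lambda d}2+\frac72\lambda\sum_i\E\bigl(\abs{\alpha_i}^2+\abs{\beta_i}^2\bigr)
 \leq h^2-\frac{\lambda d}4=-2h^2.
\]
As $S\geq-d$, we also have $\E'S\geq-h^2-d\Pr'[\text{clash}]$. Therefore $\Pr'[\text{clash}]\geq1/h$. By the Cauchy--Schwarz inequality,
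\[
 \Pr[\text{clash}]\geq\frac{\Pr'[\text{clash}]^2}{\E W^2}\geq h^{-2}e^{-144h}\geq\varepsilon.\qedhere
\]
\end{proof}

To find two sets with small $\E S$ we use Hilbert's inequality (see \cite{mv}): for all complex $z_1,\dotsc,z_\ell$,
\begin{equation}\label{eq:hilbert}
 \Bigl\lvert\sum_{a\neq b}\frac{\bar z_az_b}{b-a}\Bigr\rvert\leq\pi\sum_a\abs{z_a}^2.
\end{equation}
The same weights are used to bound the discrepancy of the greater-than matrix \cite{srye}. A related Fourier-analytic bound for sequences of random variables is due to Sawin and Tao; see \cite[Section~1.2]{fsw}.

\begin{lemma}\label{lem:supersat}
Let $\ell\eqdef\lceil e^{2h+1}\rceil$, and let $A_1,\dotsc,A_\ell\subset\Omega$ have measure at least $e^{-d/56}$ each. Then there are $a<b$ such that at least an $\varepsilon$-fraction of the pairs in $A_a\times A_b$ are clashes.
\end{lemma}
\begin{proof}
Let $S_{ab}$ be the mean of $S$ on $A_a\times A_b$. Fix $i$, and let $z_a$ be the mean of the $i$th coordinate on $A_a$. The left side of \eqref{eq:hilbert} equals $2\bigl\lvert\sum_{a<b}\im(\bar z_az_b)/(b-a)\bigr\rvert$, and the right side is at most $\pi\ell$. Summing over $i$ we get
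\[
 \sum_{a<b}\frac{S_{ab}}{b-a}\leq\frac{\pi d\ell}2,\qquad\text{whereas}\qquad
 \sum_{a<b}\frac1{b-a}=\ell\sum_{j=2}^{\ell}\frac1j\geq\ell(\log\ell-1)\geq2h\ell.
\]
So $S_{ab}\leq\pi d/(4h)\leq h^2$ for some $a<b$, and Lemma~\ref{lem:tail} applies.
\end{proof}

We pass from sets to points by the container argument of Kleitman and Winston \cite{kw}. Random sampling from a structured graph was used for Ramsey lower bounds in a similar way by Mubayi and Verstra\"ete \cite{muve}, following Alon and R\"odl \cite{ar}.

\begin{lemma}\label{lem:sample}
Let $n_0\eqdef\lfloor e^{d/56}\rfloor$. There are $x^1,\dotsc,x^{n_0}\in\Omega$ with the following property. If $v_1,\dotsc,v_m\in[n_0]$ are distinct and no pair $(x^{v_a},x^{v_b})$ with $a<b$ is a clash, then $m\leq e^{155h}$.
\end{lemma}
\begin{proof}
Choose the points independently and uniformly. Put $N\eqdef\lceil2\ell\varepsilon^{-1}\log n_0\rceil$. Since $d$ is large, $\ell(d+1)N\leq e^{155h}$. So it suffices to show that, with positive probability, there is no clash-free sequence of length $\ell(d+1)N$.

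Given such a sequence, cut it into consecutive blocks $I_1,\dotsc,I_\ell$ of $(d+1)N$ indices each. Start with $A_1=\dotsb=A_\ell=\Omega$, and repeat the following step while all these sets have measure greater than $1/n_0$. Let $a<b$ be the lexicographically first pair satisfying the conclusion of Lemma~\ref{lem:supersat}. Let $U$ be the set of $x\in A_a$ such that $(x,y)$ is a clash for at least $\varepsilon\abs{A_b}/2$ points $y\in A_b$. Then $\abs U\geq\varepsilon\abs{A_a}/2$.
\begin{itemize}
\item If $x^v\in U$ for some $v\in I_a$, write down one such $v$, and delete from $A_b$ every $y$ for which $(x^v,y)$ is a clash.
\item Otherwise write down the symbol $*$, and delete $U$ from $A_a$.
\end{itemize}
Throughout the process $x^v\in A_a$ for all $a$ and all $v\in I_a$. Each step multiplies $\prod_a\mu(A_a)$ by at most $1-\varepsilon/2$, and before each step the product exceeds $n_0^{-\ell}$. So there are at most $N$ steps. The set $A$ that was reduced in the last step has $\mu(A)\leq1/n_0$. It contains $x^v$ for at least $dN$ indices $v$ that were not written down.

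The set $A$ can be reconstructed from the written word and the points whose indices occur in it. Fix a word, and condition on those points. If the reconstruction gives a set of measure at most $1/n_0$, then the probability that this set contains $dN$ of the other points is at most $\binom{n_0}{dN}n_0^{-dN}\leq1/(dN)!$. There are at most $(n_0+2)^N\leq e^{dN}$ words. Since $e^{dN}<(dN)!$, the union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=k^{2/3}$ and $m=e^{155h}$. Lemmas \ref{lem:realize} and~\ref{lem:sample} give $2k-1$ orders on $[n_0]$ with no $s$-chain longer than $m$. As in \cite{msw}, extend each order lexicographically to $[n_0]^j$. The margin between two words is then the margin between their first differing letters.

Consider an $s$-chain in $[n_0]^j$. Keeping one word for each first letter shows that at most $m$ first letters occur. The words with a given first letter yield an $s$-chain in $[n_0]^{j-1}$. By induction, the chain has length at most $m^j$. Taking $j=\lceil\log n/\log n_0\rceil$ and restricting the orders to any $n$ words, we obtain
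\[
 f_k(n,s)\leq m\cdot n^{\log m/\log n_0}.
\]
The factor $m$ does not depend on $n$, and $\log m/\log n_0=O(h/d)=O(k^{-2/3})$.
\end{proof}

\section{Constructions}\label{sec:constr}

Both constructions in this section pair up the orders so that a pair casts opposite votes unless the two vertices share a bin. In the first, a shared bin decides the arc. In the second, shared bins are too few to matter.

\begin{proof}[Proof of Theorem~\ref{thm:b}]
Let $\sigma_0,\dotsc,\sigma_{k-1}\colon[n]\to[n]$ be independent uniform bijections. Put $g\eqdef\lfloor n^{1/4}\rfloor$ and $\varphi_i\eqdef\lceil\sigma_i/g\rceil$. Take the order given by $\sigma_0$, and the orders
\[
 \perm{\varphi_i\ \ \sigma_i}\quad\text{and}\quad\perm{{-}\varphi_i\ \ \sigma_i}\qquad\text{for }1\leq i\leq k-1.
\]
Let $T(u,v)\eqdef\{i\geq1:\varphi_i(u)=\varphi_i(v)\}$. By rule (B), the arc between $u$ and $v$ agrees with $\sigma_0$ if $T(u,v)=\emptyset$, and with $\sigma_i$ if $T(u,v)=\{i\}$. The expected number of pairs $u\neq v$ with $\abs{T(u,v)}\geq2$ is at most $k^2g^2$. So, with probability $1-o(1)$, at most $n^{2/3}$ vertices lie in such pairs.

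Call disjoint sets $A,B$ \emph{sorted} if, for each $0\leq i\leq k-1$ and inside each bin of $\varphi_i$, the elements of $A$ precede those of $B$ in $\sigma_i$. Suppose that all arcs between $A$ and $B$ go from $A$ to $B$. Delete the $n^{2/3}$ or fewer vertices just mentioned. The condition for being sorted then holds for all $i\geq1$. Let $v$ be the first remaining element of $B$ in $\sigma_0$. Any $u\in A$ that follows $v$ in $\sigma_0$ has $T(u,v)\neq\emptyset$, so there are at most $kg$ such $u$. Deleting them leaves a sorted pair. In all we have deleted $o(n)$ vertices.

It remains to show that, for fixed $\beta>e/2^k$, with probability $1-o(1)$ there is no sorted pair with $\abs A=\abs B=t\eqdef\lceil\beta n\rceil$. Fix $A,B$ and $i$, and condition on the set $\sigma_i(A\cup B)$. All $\binom{2t}t$ values of $\sigma_i(A)$ are equally likely. A value allowed for a sorted pair is determined by the number of elements of $A$ in each bin, so there are at most $(g+1)^{\lceil n/g\rceil}=e^{o(n)}$ such values. The expected number of sorted pairs is thus at most
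\[
 e^{o(n)}\binom nt^2\binom{2t}t^{-k}\leq e^{o(n)}\Bigl(\frac{en}{2^kt}\Bigr)^{2t}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Generate the orders as the coordinate orders of $n$ independent uniform points in $[0,1)^{2k-1}$. Let $t\eqdef\lceil\sqrt k\rceil$, let $p\geq k$ be a prime, and put $m\eqdef p^t$. List the polynomials of degree less than $t$ over $\Z/p\Z$ as $P_0,\dotsc,P_{m-1}$, and regard their values as elements of $\{0,\dotsc,p-1\}$. Write $J_q(j)\eqdef[j/q,(j+1)/q)$, and define the boxes
\[
 Q_a\eqdef J_m(a)^{2t-1}\times\prod_{i=1}^{k-t}\Bigl(J_p\bigl(P_a(i)\bigr)\times J_p\bigl(p-1-P_a(i)\bigr)\Bigr).
\]
If $a<b$, then $Q_a$ lies before $Q_b$ in the first $2t-1$ coordinates, and in one more for each $i$ with $P_a(i)\neq P_b(i)$. Distinct polynomials agree in at most $t-1$ points, so this makes at least $(2t-1)+(k-t)-(t-1)=k$ coordinates. (In the language of Gowers and Long \cite{gl}, the boxes form a $k$-increasing sequence.) Hence, picking one point from each non-empty box gives a transitive set.

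Each box has volume $m^{-\gamma}$, where $\gamma=2t-1+2(k-t)/t<4\sqrt k$. By Bertrand's postulate, for large $n$ we can choose $p$ so that $2^{-t}n^{1/\gamma}\leq m\leq n^{1/\gamma}$. Each box is then non-empty with probability at least $1-1/e$. So $\E X(n,k)\geq(1-1/e)2^{-t}n^{1/\gamma}$, which exceeds $n^{1/(4\sqrt k)}$ for large $n$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Here we prove Theorem~\ref{thm:lower}. For bounded $k$ it follows from Theorem~\ref{thm:sy}, so let $k$ be large. The argument in \cite{sy} loses a factor of $e^{\Theta(k)}$ in the number of vertices each time it doubles the transitive set. We instead make about $k^{1/3}$ cheaper doublings, each with a small proportion of errors, and then remove all the errors at once.

Fix $K\eqdef2k-1$ orders, and put
\[
 s\eqdef k^{2/3},\qquad t\eqdef\lceil s\rceil,\qquad\delta\eqdef4\exp(-k^{1/3}/2).
\]
Given a set $X$ of at least $K$ vertices, cut it in each order into $K$ intervals of sizes as equal as possible. We call these the \emph{$X$-bins}. For $u,v\in X$ let $\rho(u,v)$ be the fraction of orders in which the bin of $u$ strictly precedes the bin of $v$. Call $(u,v)$ \emph{$X$-bad} if $2\rho(u,v)<1-s/K$. This property depends only on the bins of $u$ and $v$. A pair that is not $X$-bad satisfies $M(u,v)\geq K\bigl(2\rho(u,v)-1\bigr)\geq-s$.

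The following lemma is an instance of dependent random choice \cite{fs}.

\begin{lemma}\label{lem:split}
If $\abs X\geq K$, then there are disjoint $A,B\subset X$ with $\abs A=\abs B\geq K^{-3t}\abs X$ such that at most a $\delta$-fraction of the pairs in $A\times B$ are $X$-bad.
\end{lemma}
\begin{proof}
Sample $t$ of the orders uniformly and independently. Say that $(u,v)\in X^2$ \emph{survives} if in each sampled order the bin of $u$ strictly precedes the bin of $v$. This has probability $\rho(u,v)^t$. Let $Y$ be the fraction of pairs that survive, and $Z$ the fraction that both survive and are $X$-bad.

No bin has more than $2\abs X/K$ elements, so the mean of $2\rho$ on $X^2$ is at least $1-2/K$. By convexity $\E Y\geq2^{-t}(1-2/K)^t\geq\frac34\cdot2^{-t}$. On the other hand, $\E Z\leq2^{-t}e^{-ts/K}\leq2^{-t}\delta/4$. Fix a sample for which $Y-Z/\delta\geq2^{-t-1}$.

The surviving pairs are partitioned into at most $K^{2t}$ products $A\times B$, where $A$ and $B$ are disjoint intersections of bins. One of the products satisfies
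\[
 \abs A\abs B-\delta^{-1}\cdot\#\{\text{$X$-bad pairs in }A\times B\}\geq2^{-t-1}K^{-2t}\abs X^2\geq K^{-3t}\abs X^2.
\]
Both of its sides have at least $K^{-3t}\abs X$ elements, and its fraction of $X$-bad pairs is at most $\delta$. By averaging, we can shrink the larger side to the size of the smaller without increasing that fraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first define a \emph{random split} of a set $X$ with $\abs X\geq2K$. Apply Lemma~\ref{lem:split}, remove $A\cup B$, and repeat with the remaining set for as long as it has at least $\abs X/2$ elements. This gives disjoint pairs $(A_j,B_j)$, each equipped with the bins that were used to find it. They satisfy
\[
 \abs{A_j}=\abs{B_j}\geq\tfrac12K^{-3t}\abs X\qquad\text{and}\qquad\sum_j\abs{A_j}\geq\abs X/4.
\]
Choose $j$ with probability proportional to $\abs{A_j}$, and call $A_j$ and $B_j$ the left and right children of $X$. A uniform element of the left child equals any given vertex with probability at most $4/\abs X$, and the same is true for the right child.

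Let $r\eqdef\lfloor k^{1/3}/10\rfloor$ and $m\eqdef2^r$, and let $n$ be large in terms of $k$. Starting from the set of all $n$ vertices, perform independent random splits for $r$ generations. Let $X_1,\dotsc,X_m$ be the leaves from left to right, and pick $v_a\in X_a$ uniformly and independently.

Fix $a<b$. Condition on the splits down to and including the split $(A,B)$ that separates $X_a$ from $X_b$. Then $v_a$ and $v_b$ are independent. By induction on the depth, they take each value with probability at most $4^r/\abs A$ and $4^r/\abs B$ respectively. So $(v_a,v_b)$ is bad for the bins of that split with probability at most $16^r\delta$. The probability that this happens for some $a<b$ is at most $64^r\delta$. This is less than $1/4$, because $\log64<5$ and $k$ is large.

In each order, the bins of the $r$ splits above $X_a$ cut $X_a$ into at most $rK\leq K^2$ intervals. Together the orders thus cut $X_a$ into at most $K^{2K}$ cells. Let $C_a$ be the cell containing $v_a$. The probability that $\abs{C_a}<K^{-2K}\abs{X_a}/(4m)$ is at most $1/(4m)$.

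Hence there is an outcome in which no pair $(v_a,v_b)$ is bad and, for all $a$,
\[
 \abs{C_a}\geq\theta n,\qquad\text{where }\theta\eqdef\bigl(\tfrac12K^{-3t}\bigr)^rK^{-2K}/(4m).
\]
If $u\in C_a$ and $v\in C_b$ with $a<b$, then $u$ and $v$ lie in the same bins of the separating split as $v_a$ and $v_b$. So $M(u,v)\geq-s$. Concatenating $s$-chains from $C_1,\dotsc,C_m$ therefore gives an $s$-chain, and
\[
 f_k(n,s)\geq m\cdot f_k\bigl(\lceil\theta n\rceil,s\bigr)
\]
for all large $n$. Iterating, we get $f_k(n,s)=\Omega_k\bigl(n^{\log m/\log(1/\theta)}\bigr)$. Finally, $\log m=\Omega(k^{1/3})$, and $\log(1/\theta)=O(k\log k)$ because $rt=O(k)$.
\end{proof}

\section{Concluding remarks}
\begin{itemize}
\item We conjecture that $c_k=k^{2/3+o(1)}$. Theorem~\ref{thm:lower} gives transitive sets of the conjectured size whenever every margin exceeds $k^{2/3}$ in absolute value. A construction with a larger power of $k$ would thus have to depend on closely contested pairs.

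\item The power $2/3$ comes from a balance in Section~\ref{sec:main}. Among $\ell$ sets, Hilbert's inequality finds two on which the mean of $S$ is $O(d/\log\ell)$. A Gaussian deviation of that size has probability $\exp\bigl(-O(d/\log^2\ell)\bigr)$. This is polynomial in $1/\ell$ once $\log\ell$ reaches $d^{1/3}$.

\item By Theorem~\ref{thm:b} and the lower bound from \cite{sy}, the ratio $n/b_k(n)$ is asymptotically between $2^k/e$ and $\binom{2k}k$. We do not know the correct base of the exponential.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{ar} N.~Alon and V.~R\"odl. Sharp bounds for some multicolor Ramsey numbers. \emph{Combinatorica} 25 (2005), 125--141.
\bibitem{bbh} P.~Beame, E.~Blais and D.-T.~Huynh-Ngoc. Longest common subsequences in sets of permutations. arXiv:0904.1615.
\bibitem{bz} B.~Bukh and L.~Zhou. Twins in words and long common subsequences in permutations. \emph{Israel J. Math.} 213 (2016), 183--209.
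\bibitem{cr} A.~Chakrabarti and O.~Regev. An optimal lower bound on the communication complexity of gap-Hamming-distance. \emph{SIAM J. Comput.} 41 (2012), 1299--1317.
\bibitem{fs} J.~Fox and B.~Sudakov. Dependent random choice. \emph{Random Structures Algorithms} 38 (2011), 68--99.
\bibitem{fsw} J.~Fox, B.~Sudakov and Y.~Wigderson. Color-avoiding directed paths in tournaments. arXiv:2512.10438.
\bibitem{gl} W.~T.~Gowers and J.~Long. The length of an $s$-increasing sequence of $r$-tuples. arXiv:1609.08688.
\bibitem{kw} D.~J.~Kleitman and K.~J.~Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41 (1982), 167--172.
\bibitem{mcgarvey} D.~C.~McGarvey. A theorem on the construction of voting paradoxes. \emph{Econometrica} 21 (1953), 608--610.
\bibitem{msw} K.~G.~Milans, D.~H.~Schreiber and D.~B.~West. Acyclic sets in $k$-majority tournaments. \emph{Electron. J. Combin.} 18 (2011), P122.
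\bibitem{mv} H.~L.~Montgomery and R.~C.~Vaughan. Hilbert's inequality. \emph{J. London Math. Soc.} (2) 8 (1974), 73--82.
\bibitem{muve} D.~Mubayi and J.~Verstra\"ete. A note on pseudorandom Ramsey graphs. \emph{J. Eur. Math. Soc.} 26 (2024), 153--161.
\bibitem{sy} A.~Shapira and R.~Yuster. On Ramsey properties of $k$-majority tournaments. arXiv:2603.04174.
\bibitem{srye} S.~Srinivasan and A.~Yehudayoff. The discrepancy of greater-than. arXiv:2309.08703.
\end{thebibliography}

\end{document}
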